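\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb,bm}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\Trc}{\mathrm{tr}\,}

\begin{document}

\title{Exact Hebbian learning in wave perceptrons with near-minimal area and lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A patterned potential can act as a perceptron by scattering damped Schr\"odinger waves. We prove that such a device can be exact, efficient and trainable at once, with scattering kept to all orders and into all modes. Every $N\times N$ matrix whose norm is a fixed fraction below the passivity limit is realized by a real potential of depth $O(N^{-1/2})$, on $O(N^2\ln^8N)$ square wavelengths, at quality factor $Q=O(N\ln^4N)$. Starting from a random background, error-driven Hebbian exposures converge with high probability to the least-squares fit of a correlated training set, at a rate independent of $N$. A sum rule shows that $Q\ln Q\gtrsim N$ is necessary, whatever the area.
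\end{abstract}

\maketitle

Waves cross without disturbing one another, so a single planar medium can carry all the connections of a neural network. This has been exploited in photorefractive holograms~\cite{Psaltis1988,Brady1991}, multimode waveguides~\cite{Larocque2021,Onodera2025} and exciton-polariton systems~\cite{Opala2019,Xu2026}. Espinosa-Ortega and Liew~\cite{EOL} proposed a particularly simple perceptron, in which neurons are plane waves of equal energy and weights are Fourier components of a potential. Input amplitudes $\xi_j$ give output intensities
\begin{equation}
I_i=\Big|\sum_jT_{ij}\xi_j\Big|^2,
\end{equation}
and the transfer matrix $T$ is written by exposure to the interference patterns of inputs and desired outputs. Their analysis is first order in the potential, so it covers only weak outputs. Their Hebbian weights also mix up patterns that are not orthogonal.

Three questions decide whether such a scheme scales to many channels: a) Which matrices can be realized once the outputs are bright and waves scatter repeatedly? b) Does local learning find them? c) How large must the area and lifetime be? For meshes of discrete interferometers, exact constructions and self-configuration are known~\cite{Reck1994,Miller2013}. For continuous media, the closest result is that of Onodera {\it et al.}~\cite{Onodera2025}, who find that $N\times N$ unitaries can be implemented with a product of length and index contrast of order $\sqrt N$. Their derivation, supported by simulations, uses unidirectional coupled modes and a rotating wave approximation, and controls the root mean square of the contrast. Physical training methods supply exact or approximate gradients~\cite{Hughes2018,Lopez2023,DalCin2025,Sajnok2025,Bosch2026}, but a gradient does not ensure that a nonconvex loss reaches its minimum. Convergence near a solution has been proved for linear circuits~\cite{McGinnis2026}. We know of no proof that a continuous, multiply scattering medium learns an arbitrary matrix from an untrained state.

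Here all three questions are answered for the wave equation of Ref.~\cite{EOL}, the third up to logarithms. A fixed random part of the potential scatters the inputs into a hidden set of waves, and only the gratings from hidden waves to outputs are trained. For any task, the potential then looks like weak disorder to the unwanted modes. The main difficulty is to show that this stays true while the potential adapts to its own scattering errors. The proof has four steps: 1) estimates on the ring of resonant wavevectors; 2) a bound on multiple scattering; 3) a bound for random potentials with dependent coefficients; and 4) control of the whole training trajectory. We then prove the lower bound on the lifetime.

{\it General Scheme.---} We set $\hbar=1$ and use the resonant wavenumber and its kinetic energy as units. On a square of side $L$ with periodic boundaries,
\begin{equation}
i\frac{\partial\psi}{\partial t}=(H-i\Gamma)\psi+F,\qquad H=-\nabla^2-1+V(\bx),
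\label{eq:S}
\end{equation}
with $V$ real and bounded. Wavevectors lie on a lattice of spacing $h=2\pi/L$ and have energy $\epsilon(\bk)=|\bk|^2-1$. We write $Q=1/\Gamma\geq3$ for the quality factor and $\lambda=\ln Q$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

The steady state is $\psi=-GF$, where $G=(H-i\Gamma)^{-1}$. For $N$ input waves $\bk_{0j}$ and $N$ output waves $\bk_{2i}$ we define
\begin{equation}
T_{ij}=2i\Gamma\langle\bk_{2i}|G|\bk_{0j}\rangle.
\label{eq:T}
\end{equation}
This is a block of the unitary operator $1+2i\Gamma G$, which gives the passivity limit $\|T\|\leq1$. In a one-sided cavity with purely radiative loss, $\|T\|=1$ means complete conversion of some incident beam.

The channels lie on three short arcs: inputs ($a=0$), hidden waves ($a=1$) and outputs ($a=2$). For $j=1,\dots,N$, let $\bk_{aj}$ be a lattice vector within $2h$ of the unit vector at angle $2\pi a/3+\theta j/N$, where $\theta$ is a small absolute constant. We take its first component to be an odd multiple of $h$ for $a=1$, and an even multiple otherwise. With $c=(a,j)$, the potential is
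\begin{gather}
V(\bx)=\Gamma\sum_{cc'}\Omega_{cc'}e^{i(\bk_c-\bk_{c'})\cdot\bx},\label{eq:V}\\
\Omega=\begin{pmatrix}0&w_1^\dagger&0\\ w_1&0&w_2^\dagger\\0&w_2&0\end{pmatrix}.\notag
\end{gather}
Matrices of this block form make up a real Euclidean space $\mathcal W$ with norm $\|\cdot\|_F$. We choose
\begin{equation}
w_1=bU,\qquad w_2=\beta zU^\dagger,
\label{eq:w}
\end{equation}
where $b\geq1$ and $\beta=\sqrt{1+b^2}$, and we put $\gamma=b/\beta$. The unitary $U$ is drawn once from the Haar measure, independently of the task. The matrix $z$ is learned.

{\it Hebbian Learning.---} Let the training patterns $\xi^v$ and targets $y^v$ be the columns of $X$ and $Y$. Their number is arbitrary, and unused channels are padded with zeros. We scale the patterns so that the nonzero eigenvalues of $C=XX^\dagger$ lie in $[1/\kappa,1]$. The least-squares weights are $W=YX^+$, with $X^+$ the pseudoinverse. They obey $WC=YX^\dagger$, and $WX=Y$ if the patterns are linearly independent.

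Training starts from $z_0=0$. In epoch $n$ the output amplitudes $T_n\xi^v$ are measured, and two writing fields are formed for each pattern:
\begin{align*}
F_1^v&=\sum_j(U\xi^v)_j\,e^{i\bk_{1j}\cdot\bx},\\
F_2^v&=\sum_i(y^v-T_n\xi^v)_i\,e^{i\bk_{2i}\cdot\bx}.
\end{align*}
The potential responds to the local intensities:
\begin{equation}
V_{n+1}-V_n=\frac{\beta\Gamma}{4\gamma}\sum_v\left(|F_1^v+F_2^v|^2-|F_1^v-F_2^v|^2\right).
\label{eq:expose}
\end{equation}
In the nuclear spin realization of Ref.~\cite{EOL}, the two signs would correspond to opposite circular polarizations. Equation~\ref{eq:expose} is equivalent to
\begin{equation}
z_{n+1}=z_n+(W-T_n)C/2\gamma.
\label{eq:rule}
\end{equation}
This is the Widrow--Hoff rule~\cite{Widrow1960}. Error-driven holographic exposures~\cite{Psaltis1988} and cascaded gratings~\cite{Owechko1993} are also established ideas. Our contribution is the following guarantee, in which $T_n$ is the exact transfer matrix of Eq.~\ref{eq:S}. Define
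\begin{gather*}
\Lambda=1+\ln\kappa,\qquad\varphi(t)=t^3/(1+t^2),\\
\tau(\kappa)=2\max_{0\leq\rho\leq1}\left[\rho-\Lambda\varphi(\rho)\right].
\end{gather*}

{\bf Theorem 1.} {\it Let $\kappa\geq1$ and $0<s<\tau(\kappa)$. There are positive constants $b,K,\eta,\nu$, depending only on $s$ and $\kappa$, with the following property. Suppose that
\begin{equation}
Q/\ln^4Q\geq N/\eta^2,\qquad L=2\pi Q/\eta.
\label{eq:size}
\end{equation}
For each training set as above with $\|W\|\leq s$, with probability at least $1-Q^{-10}$ over $U$, the potentials $V_n$ converge and, for all $n$,}
\begin{align}
\|(T_n-W)X\|_F&\leq e^{-\nu n}\|(T_0-W)X\|_F,\label{eq:conv}\\
\max_\bx|V_n(\bx)|&\leq2K\sqrt{N\ln Q}/Q.\label{eq:depth}
\end{align}

Any training set meets the norm condition after its targets are scaled by a common factor, which does not change the brightest output. Correlations cost little amplitude, since $\tau(\kappa)\geq4/\sqrt{27\Lambda}$; for instance, $\tau(100)>1/3$. Since $\tau(1)=1$, taking $X$ to be the identity gives a statement in which no probability remains.

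{\bf Corollary.} {\it Fix $s<1$. For $N\geq2$ there is a device with $Q=O(N\ln^4N)$, area $O(N^2\ln^8N)$ and fixed plane-wave channels in which every complex matrix with $\|W\|\leq s$ equals $T$ exactly for some real potential with $\max|V|=O(N^{-1/2})$.}

By passivity, no matrix of norm above one is possible. The area is optimal up to logarithms among potentials written by resonant waves. Indeed, these have spatial frequencies of at most about $2$, hence $O(L^2)$ real parameters, and $T$ depends smoothly on them, while the targets fill a ball of dimension $2N^2$. Equation~\ref{eq:depth} also gives $L\max|V|=O(\sqrt{N\ln N})$. In the present geometry, the length--contrast law of Ref.~\cite{Onodera2025} thus holds up to $\sqrt{\ln N}$ for the peak contrast and the full wave equation.

We now prove Theorem 1. On $[0,1]$ the derivative $\varphi'$ increases from $0$ to $1$, so the maximum defining $\tau$ is attained where $\Lambda\varphi'=1$. Taking $\rho$ slightly below that point, $b$ large and $\delta>0$ small, we can arrange that
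\begin{equation}
\frac{s}{2\gamma}+\Lambda[\varphi(\rho)+\delta]\leq\rho,\qquad\Lambda[\varphi'(\rho)+2\delta]\leq1.
\label{eq:const}
\end{equation}
The constant $K\geq1$ is fixed in step 3, and $\eta$ is chosen small last. Put
\begin{equation}
\mu=K\Gamma\sqrt\lambda,\qquad g(\bk)=(|\epsilon(\bk)|+\mu)^{-1/2}.
\end{equation}
Equation~\ref{eq:size} gives $h=\eta\Gamma\leq\mu$, $Nh\leq\eta^3$, $Q\geq\eta^{-2}$ and $\mu N\lambda\leq K\eta^2\leq1$. The symbol $\lesssim$ hides constants depending only on $\kappa,\rho,b,\delta$. In steps 2 and 4 they may also depend on $K$.

{\it 1) Geometry of the Ring.---} Let $\bu_a$ be the unit vector at angle $2\pi a/3$ and $\mathbf t_a$ the unit tangent there. The six vectors $\bu_{a'}-\bu_a$ with $a\neq a'$ are distinct and nonzero, and $\mathbf t_a,\mathbf t_{a'}$ are linearly independent. For small $\theta$, the differences between unrounded channels on different arcs are therefore separated by $\gtrsim1/N$. They stay distinct after rounding, since $Nh$ is small. If $P$ projects on the $3N$ channels, it follows that
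\begin{equation}
PVP=\Gamma\Omega.
\end{equation}
Let $\mathcal D$ be the set of $4N^2$ wavevectors $\bq$ in Eq.~\ref{eq:V}, and $\Omega_\bq$ the corresponding entries. A prime on a sum omits the terms for which $\bk_c+\bq$ is a channel.

{\bf Lemma 1.} {\it For all $\bk$, all channels $c$ and all $\bq\in\mathcal D$,
\begin{gather}
\sum_{\bq\in\mathcal D}g(\bk+\bq)^2\lesssim N/\mu,\label{eq:g1}\\
{\sum_c}'g(\bk_c+\bq)^2\lesssim N\lambda,\quad{\sum_{\bq}}'g(\bk_c+\bq)^2\lesssim N^2\lambda,\label{eq:g2}\\
\sum_\bk g(\bk)^2g(\bk+\bq)^2\lesssim\lambda^2/h^2.\label{eq:g3}
\end{gather}
Each term of the primed sums is $\lesssim N$.}

{\it Proof.} Moving $\bk$ by $O(h)$ changes $\epsilon$ by $O(h)(1+|\epsilon|)$, and so changes $g$ by a bounded factor. We may therefore use unrounded channels, and replace the lattice sum in Eq.~\ref{eq:g3} by $h^{-2}\int d^2k$.

For Eq.~\ref{eq:g1}, fix the two arcs and let $\bk_*=\bk+\bu_{a'}-\bu_a$. If $|\bk_*|\leq1/2$, every term is $O(1)$. Otherwise one of $|\bk_*\cdot\mathbf t_a|$ and $|\bk_*\cdot\mathbf t_{a'}|$ is at least $|\bk_*|/2$. Then $\epsilon(\bk+\bq)$ is monotonic in the corresponding channel index, with steps $\gtrsim1/N$. The sum over that index is $\lesssim1/\mu+N\lambda\lesssim1/\mu$, and the other index gives a factor $N$.

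For Eq.~\ref{eq:g2}, write $\bk_c+\bq=\bk_{aj}-\bk_{a'l}+\bk_{a''i}$, with $a''\neq a'$. If $a'\neq a$, its length is close to $2$ or $\sqrt7$ and the term is $O(1)$. If $a'=a$, the case $l=j$ is omitted. For $l\neq j$ the chord $\mathbf d=\bk_{aj}-\bk_{al}$ is nearly parallel to $\mathbf t_a$, and $|\bu_{a''}\cdot\mathbf t_a|=\sqrt3/2$. Thus $|\epsilon|=|2\bk_{a''i}\cdot\mathbf d+|\mathbf d|^2|\gtrsim|j-l|/N$. The term is $\lesssim N/|j-l|$, and both sums follow.

For Eq.~\ref{eq:g3}, use the variables $e_1=\epsilon(\bk)$ and $e_2=\epsilon(\bk+\bq)$. This map is at most two-to-one, with Jacobian $4|\bk\times\bq|$. We have $2.9\leq|\bq|^2\leq3.1$ and $2\bk\cdot\bq=e_2-e_1-|\bq|^2$. Where $|e_1|,|e_2|\leq1/20$, this gives $|\bk\times\bq|^2\geq0.95\times2.9-1.6^2>0$, and the integral is $\lesssim\lambda^2$. Where just one of them is below $1/20$, polar coordinates give $\lesssim\lambda$. The rest is $O(1)$ by the Cauchy--Schwarz inequality. $\square$

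{\it 2) Multiple Scattering.---} Let $\bar P=1-P$, and regard $g$ and $\epsilon$ as operators diagonal in $\bk$. The operators $A=g\bar PVP$ and $B=gVg$ are linear in $\Omega$. The first measures leakage out of the channels and the second measures rescattering. Equations~\ref{eq:g2} and \ref{eq:g3} give
\begin{equation}
\|A\|_F\lesssim\Gamma\sqrt{N\lambda}\,\|\Omega\|_F,\qquad\|B\|_F\lesssim\frac\lambda\eta\|\Omega\|_F.
\label{eq:HS}
\end{equation}
Define a norm on $\mathcal W$ by
\begin{equation}
\tn\Omega=\max\left\{4\|B\|,\ \frac{\|A\|}{\mu\sqrt{N\lambda}},\ \frac{\max|V|}{\mu\sqrt N}\right\},
\label{eq:norm}
\end{equation}
and let $\mathcal K$ be the convex set $\tn\Omega\leq2$. Equation~\ref{eq:depth} holds throughout $\mathcal K$.

{\bf Lemma 2.} {\it Write
\begin{equation}
T=2w_2(1+w_1w_1^\dagger+w_2^\dagger w_2)^{-1}w_1+\mathcal R(\Omega).
\label{eq:TR}
\end{equation}
For $\Omega,\Omega'\in\mathcal K$ we have $\|\mathcal R(\Omega)\|\lesssim\eta$ and $\|\mathcal R(\Omega)-\mathcal R(\Omega')\|_F\lesssim\eta\|\Omega-\Omega'\|_F$.}

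{\it Proof.} On the range of $\bar P$, let $\bar G_t=(\bar PH\bar P-it)^{-1}$. The Born series need not converge at $t=\Gamma$, so we begin at the larger damping $\mu$. The diagonal operator $g(\epsilon-i\mu)g$ has entries of modulus at least $2^{-1/2}$, and $\|B\|\leq1/2$. Hence $\bar G_\mu=gJ_\mu g$ with $\|J_\mu\|\leq5$. Next,
\begin{equation*}
\bar G_\Gamma=\bar G_\mu+i(\Gamma-\mu)\bar G_\mu^2-(\Gamma-\mu)^2\bar G_\mu\bar G_\Gamma\bar G_\mu.
\end{equation*}
Since $\|g\|^2\leq1/\mu$ and $\|\bar G_\Gamma\|\leq1/\Gamma$, we obtain $\bar G_\Gamma=gJg$ with $\|J\|\leq55\mu/\Gamma\lesssim\sqrt\lambda$.

Eliminating all other modes by the Schur complement gives, exactly,
\begin{align*}
M&\equiv\Gamma PGP=(\Omega+D-i)^{-1},\\
D&=Q\,(P\epsilon P-A^\dagger JA).
\end{align*}
Here $\|P\epsilon P\|\lesssim h$ and $\|A\|\lesssim\Gamma\lambda\sqrt N$, so $\|D\|\lesssim\eta+N\lambda^{5/2}/Q\lesssim\eta$. Let a dot denote the derivative along a direction $\dot\Omega\in\mathcal W$. Then
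\begin{equation*}
\dot D=-Q\,(\dot A^\dagger JA+A^\dagger J\dot A-A^\dagger J\dot BJA).
\end{equation*}
Applying Eq.~\ref{eq:HS} to the dotted factors, and operator norms to the others, yields
\begin{equation*}
\|\dot D\|_F\lesssim\left(\frac{N\lambda^2}Q+\frac{N\lambda^4}{\eta Q}\right)\|\dot\Omega\|_F\lesssim\eta\|\dot\Omega\|_F.
\end{equation*}
Both $M$ and $M_0=(\Omega-i)^{-1}$ have norm at most one. Thus $M-M_0=-MDM_0$ has norm at most $\|D\|$, and its derivative has Frobenius norm at most $2\|D\|\|\dot\Omega\|_F+(1+\|D\|)\|\dot D\|_F$. We integrate this bound along the segment from $\Omega$ to $\Omega'$.

Finally, the equations $(\Omega-i)(x_0,x_1,x_2)=(\xi,0,0)$ give $x_2=-iw_2x_1$ and $x_1=(1+w_1w_1^\dagger+w_2^\dagger w_2)^{-1}w_1\xi$. So $\mathcal R$ is a block of $2i(M-M_0)$. $\square$

{\it 3) Random Potentials.---} Black, Drogin and Hern\'andez~\cite{Black2025} used the noncommutative Khintchine inequality to control scattering from independent disorder. Learned gratings are not independent, so we combine their idea with concentration of measure. Three known results are needed.

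(i) If $Z$ is a finite sum of self-adjoint Hilbert--Schmidt operators with independent standard Gaussian coefficients, then $\av\,\Trc Z^{2p}\leq(2p)^p\,\Trc(\av Z^2)^p$ for integers $p\geq1$~\cite{NCK}.

(ii) If a real function $f$ on the unitary group is $1$-Lipschitz for $\|\cdot\|_F$, then $|f(U)-\av f|\geq t$ has Haar probability at most $2e^{-Nt^2/12}$~\cite{Meckes2013}.

(iii) Let $\Omega$ be a random vector in a Euclidean space, whose component along each unit vector exceeds $t$ in modulus with probability at most $2e^{-t^2/\alpha^2}$. Let $\Xi$ be a standard Gaussian vector, and $\tn\cdot$ a norm bounded by $\sigma$ times the Euclidean norm. For $t\geq1$, $\tn\Omega\lesssim\alpha(\av\tn\Xi+t\sigma)$ with probability at least $1-e^{-t^2}$. This is Talagrand's comparison theorem applied to the dual unit ball~\cite{Talagrand}.

{\bf Lemma 3.} {\it For $K$ large enough, depending only on $b$, every $6\beta$-Lipschitz map $U\mapsto\Omega(U)\in\mathcal W$ with $\Omega(-U)=-\Omega(U)$ satisfies $\tn{\Omega(U)}\leq1$ with probability at least $1-Q^{-11}$.}

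{\it Proof.} Bernstein's inequality gives $|\nabla V|\leq2\max|V|$. Up to a factor of two, $\max|V|$ is therefore the norm of the diagonal matrix of values of $V$ on a grid of spacing at most $1/4$, with $O(L^2)=O(Q^3)$ points. So each of the three entries of Eq.~\ref{eq:norm} is controlled by the norm of an operator $Z$ linear in $\Omega$.

Take $\Omega=\Xi$, for which $\av\,\Xi_\bq^*\Xi_{\bq'}=\delta_{\bq\bq'}$. The operators $\av B^2$, $\av A^\dagger A$ and $\av AA^\dagger$ are then diagonal in $\bk$. By Lemma 1,
\begin{gather*}
\|\av B^2\|\lesssim\Gamma^2N/\mu^2,\qquad\|\av A^\dagger A\|\lesssim\Gamma^2N^2\lambda,\\
\|\av AA^\dagger\|\lesssim\Gamma^2N^2,\qquad\av V(\bx)^2=4\Gamma^2N^2.
\end{gather*}
The third bound holds because a given $\bk$ equals $\bk_c+\bq$ for at most $3N$ pairs, and then $g(\bk)^2\lesssim N$ unless $\bk$ is a channel. Put $\sigma^2=N\Gamma^2/\mu^2=N/(K^2\lambda)$. In all three cases $\|\av Z^\dagger Z\|$ and $\|\av ZZ^\dagger\|$ are $\lesssim\sigma^2$. Also $\av\|Z\|_F^2\lesssim Q^3\sigma^2$; for $B$ this follows from Eqs.~\ref{eq:size} and \ref{eq:HS} and $K\leq Q$.

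Applying (i) with $p=\lceil\lambda\rceil$ to $\left(\begin{smallmatrix}0&Z\\Z^\dagger&0\end{smallmatrix}\right)$ gives $\av\tn\Xi\lesssim\sigma\sqrt\lambda$. Expanding any $\Omega$ in an orthonormal basis of $\mathcal W$ and using Cauchy--Schwarz gives $\|Z(\Omega)\|\leq\|\av Z^\dagger Z\|^{1/2}\|\Omega\|_F$, so
\begin{equation}
\tn\Omega\lesssim\sigma\|\Omega\|_F\leq\sqrt N\|\Omega\|_F.
\label{eq:crude}
\end{equation}
An odd map has zero Haar mean. By (ii), it meets the hypothesis of (iii) with $\alpha\lesssim N^{-1/2}$. Taking $t^2=11\lambda$, we find $\tn{\Omega(U)}\lesssim\sigma\sqrt{\lambda/N}=1/K$ with the stated probability. The hidden constant does not depend on $K$. $\square$

{\it 4) Convergence of Training.---} Substituting Eq.~\ref{eq:w} into Eq.~\ref{eq:TR} gives
\begin{equation}
\frac T{2\gamma}=z-\mathcal N,\qquad\mathcal N=zz^\dagger z(1+z^\dagger z)^{-1}-\frac{\mathcal R}{2\gamma}.
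\end{equation}
The first term of $\mathcal N$ is the off-diagonal block of $\varphi(\hat z)$, where $\hat z=\left(\begin{smallmatrix}0&z\\z^\dagger&0\end{smallmatrix}\right)$. For $\|z\|\leq\rho$ its norm is at most $\varphi(\rho)$. Its Frobenius Lipschitz constant is at most $\varphi'(\rho)$, as one sees by taking matrix elements of $\varphi(\hat z)-\varphi(\hat z')$ between eigenvectors of $\hat z$ and $\hat z'$. Writing $\Delta$ for differences between two pairs $(z,U)$ with $\|z\|\leq\rho$, we also have
\begin{equation}
\|\Delta\Omega\|_F\leq3\beta(\|\Delta z\|_F+\|\Delta U\|_F).
\label{eq:dO}
\end{equation}
If both pairs give $\Omega\in\mathcal K$ and $\eta$ is small, Lemma 2 implies
\begin{align}
\|\mathcal N\|&\leq\varphi(\rho)+\delta,\notag\\
\|\Delta\mathcal N\|_F&\leq[\varphi'(\rho)+\delta]\|\Delta z\|_F+\delta\|\Delta U\|_F.\label{eq:N}
\end{align}

{\it 4i) Motion Inside $\mathcal K$.---} Iterating Eq.~\ref{eq:rule} gives
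\begin{equation}
z_n=\frac{W[1-(1-C)^n]}{2\gamma}+\sum_{m<n}\mathcal N_mC(1-C)^{n-1-m}.
\label{eq:duh}
\end{equation}
The derivative of $t(1-t)^m$ on $[0,1]$ is at most $(1-t)^m$. Therefore
\begin{equation*}
\|C(1-C)^m\|\leq\kappa^{-1}(1-\kappa^{-1})^m+\int_{1/\kappa}^1(1-t)^m\,dt,
\end{equation*}
and the sum over $m\geq0$ is at most $\Lambda$.

Suppose that $\Omega_m\in\mathcal K$ for all $m<n$. Induction with Eqs.~\ref{eq:const}, \ref{eq:N} and \ref{eq:duh} shows that $\|z_m\|\leq\rho$ for $m\leq n$. If the supposition holds for two unitaries, a second induction gives, for $m\leq n$,
\begin{equation}
\|\Delta z_m\|_F\leq\Lambda[\varphi'(\rho)+2\delta]\|\Delta U\|_F\leq\|\Delta U\|_F.
\label{eq:lip}
\end{equation}

Now let $r_m=(T_m-W)/2\gamma$ and $R=r_mC=z_m-z_{m+1}$. For $m+1<n$, Eq.~\ref{eq:N} gives $r_{m+1}=r_m-R+\zeta$ with $\|\zeta\|_F\leq(1-\delta)\|R\|_F$. Since $\|X\|\leq1$,
\begin{align}
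&\|r_{m+1}X\|_F^2-\|r_mX\|_F^2\notag\\
&\qquad\leq-2\,\mathrm{Re}\,\Trc R^\dagger(R-\zeta)+\|R-\zeta\|_F^2\notag\\
&\qquad=\|\zeta\|_F^2-\|R\|_F^2\leq-\frac\delta\kappa\|r_mX\|_F^2.
\end{align}
The last step uses $C^2\geq C/\kappa$. So Eq.~\ref{eq:conv} holds with $\nu=\delta/2\kappa$ while the trajectory stays in $\mathcal K$, and
\begin{equation}
\|z_{m+1}-z_m\|_F\leq2\sqrt Ne^{-\nu m},\qquad m<n.
\label{eq:step}
\end{equation}

{\it 4ii) Confinement to $\mathcal K$.---} A translation by $L/2$ along the first axis reverses the sign of $V$ and leaves the input and output waves unchanged. Hence $T(-\Omega)=T(\Omega)$. Equation~\ref{eq:rule} then gives $z_n(-U)=z_n(U)$, so $\Omega_n$ is odd in $U$.

Let $\mathcal U_n$ be the set of unitaries with $\tn{\Omega_m}\leq1$ for all $m<n$. It is symmetric under $U\to-U$, and $\mathcal U_0$ is the whole group. By Eqs.~\ref{eq:dO} and \ref{eq:lip}, $\Omega_n$ is $6\beta$-Lipschitz on $\mathcal U_n$. Kirszbraun's theorem~\cite{Kirszbraun1934} extends any Lipschitz map from a subset of one Euclidean space into another, with the same constant. The odd part of such an extension still agrees with $\Omega_n$ on $\mathcal U_n$, and Lemma 3 applies to it. Thus $\mathcal U_n\setminus\mathcal U_{n+1}$ has probability at most $Q^{-11}$.

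It follows that, with probability at least $1-(n_*+1)Q^{-11}$, we have $\tn{\Omega_m}\leq1$ for all $m\leq n_*$. On this event, let $n>n_*$ and suppose that all earlier iterates lie in $\mathcal K$. Equations~\ref{eq:crude}, \ref{eq:dO} and \ref{eq:step} give
\begin{equation*}
\tn{\Omega_n-\Omega_{n_*}}\lesssim Ne^{-\nu n_*}.
\end{equation*}
The left side is at most one for a suitable $n_*\lesssim\lambda$, so $\Omega_n\in\mathcal K$ as well. The trajectory therefore never leaves $\mathcal K$, and it converges by Eq.~\ref{eq:step}. For small $\eta$ we have $n_*+1\leq Q$, which completes the proof of Theorem 1. $\square$

{\it Lifetime Bound.---} Diffraction is known to limit the size of optical processors~\cite{Miller2023}. One might hope that extra area, or a strong and carefully designed potential, could make up for a short lifetime. The next result excludes this, even for arbitrarily high barriers.

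{\bf Theorem 2.} {\it Let $Q\geq3$, $L\geq2\pi$ and $s>0$, and fix any $N$ distinct input and $N$ distinct output wavevectors. The Haar measure of the unitaries $U$ for which some bounded potential $V\geq-1$ gives $\|T-sU\|\leq s/2$ is at most
\begin{equation}
c_0\,\frac{Q\ln Q}{s^2N},
\end{equation}
where $c_0$ is an absolute constant.}

A universal device with power efficiency $s^2$ thus needs $Q\ln Q\geq s^2N/c_0$. At fixed $s$, the lifetime in the Corollary is optimal within a factor $O(\ln^5N)$.

{\it Proof.} Hidden constants are now absolute. Let $E_n$ and $|n\rangle$ be the eigenvalues and eigenvectors of $H$. As $H\geq-\nabla^2-2$, the min-max principle gives $\sum_n\max(1,E_n)^{-2}\lesssim L^2$. With $\chi(E)=\int_E^\infty\Gamma^2(t^2+\Gamma^2)^{-2}dt$, it follows that
\begin{equation}
\Gamma^2\|G\|_F^2\lesssim L^2,\qquad\sum_n\chi(E_n)\lesssim QL^2.
\label{eq:m0}
\end{equation}
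Integrating the derivative of $\Gamma/(t-i\Gamma)$ and using Cauchy--Schwarz,
\begin{equation*}
\left|\frac\Gamma{E-i\Gamma}-\frac\Gamma{E'-i\Gamma}\right|^2\leq(E-E')[\chi(E')-\chi(E)].
\end{equation*}
Let $f$ be any of the four functions $h^{-1}\cos hx_l$ and $h^{-1}\sin hx_l$, with $l=1,2$, so that $|\nabla f|,|\nabla^2f|\leq1$. The Thomas--Reiche--Kuhn sum rule reads $\sum_m(E_m-E_n)|f_{mn}|^2=\langle n|\,|\nabla f|^2|n\rangle\leq1$. Hence
\begin{align}
\Gamma^2\|[f,G]\|_F^2&\leq2\sum_n\chi(E_n)\sum_m(E_m-E_n)|f_{mn}|^2\notag\\
&\lesssim QL^2.\label{eq:m2}
\end{align}
The double sum converges absolutely, since $\chi(E)=O(E^{-3})$ at large $E$.

Next, $-\nabla^2\leq H+2$ gives $\|\nabla G\|^2\leq3Q^2$, so $\|[H,f]G\|\lesssim Q$. From the identity $[f,[f,G]]=2G([H,f]G)^2+2G|\nabla f|^2G$ we obtain
\begin{equation}
\Gamma^2\|[f,[f,G]]\|_F^2\lesssim Q^4L^2.
\label{eq:m4}
\end{equation}
If $r$ is the periodic distance between $\bx$ and $\bx'$, then $\sum_f[f(\bx)-f(\bx')]^2\geq4r^2/\pi^2$. Put $\omega(r)=Q+r^2+r^4/Q^3$, for which $\int d^2r/\omega\lesssim\lambda$. Equations~\ref{eq:m0}--\ref{eq:m4} combine to give, for every admissible potential,
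\begin{equation}
\Gamma^2\iint\omega(r)|G(\bx,\bx')|^2\,d\bx\,d\bx'\lesssim QL^2.
\end{equation}

We have $\Trc U^\dagger T=2i\Gamma\iint G\,\Phi_U$, where
\begin{equation*}
\Phi_U(\bx,\bx')=L^{-2}\sum_{ij}U_{ij}^*\,e^{-i\bk_{2i}\cdot\bx+i\bk_{0j}\cdot\bx'}.
\end{equation*}
The entries of a Haar unitary are uncorrelated with variance $1/N$, so $\av|\Phi_U|^2=N/L^4$. By Cauchy--Schwarz,
\begin{equation*}
\av\sup_V|\Trc U^\dagger T|^2\lesssim QL^2\iint\frac{\av|\Phi_U|^2}\omega\lesssim NQ\lambda.
\end{equation*}
If $\|T-sU\|\leq s/2$, then $|\Trc U^\dagger T|\geq sN/2$. Markov's inequality gives the result. $\square$

{\it Conclusion.---} A single patterned medium realizes every weight matrix strictly inside the passivity limit, with no residual error from multiple scattering. Local exposures find the potential from an untrained state and remove the crosstalk between linearly independent patterns. The number of epochs for a given relative error does not grow with the network. Up to logarithms, an area of $N^2$ square wavelengths and a quality factor $N$ suffice. The first is necessary for potentials written by resonant waves, and the second for all potentials no deeper than the kinetic energy.

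These are scaling results, and we have not optimized the constants or the powers of the logarithm. We assumed periodic boundaries, uniform damping, a linear writing response, noiseless phase-resolved readout during training and no uncontrolled disorder. Removing the logarithms and including noise and disorder remain open.

\begin{thebibliography}{99}

\bibitem{Psaltis1988}
D. Psaltis, D. Brady, \& K. Wagner, Appl. Opt., {\bf 27}, 1752 (1988).

\bibitem{Brady1991}
D. J. Brady \& D. Psaltis, Appl. Opt., {\bf 30}, 2324 (1991).

\bibitem{Larocque2021}
H. Larocque \& D. Englund, Opt. Express, {\bf 29}, 38257 (2021).

\bibitem{Onodera2025}
T. Onodera, M. M. Stein, {\it et al.}, Nature Phys. (2025); arXiv:2402.17750.

\bibitem{Opala2019}
A. Opala, S. Ghosh, T. C. H. Liew, \& M. Matuszewski, Phys. Rev. Applied, {\bf 11}, 064029 (2019).

\bibitem{Xu2026}
H. Xu, {\it et al.}, arXiv:2611.05846 (2026).

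\bibitem{EOL}
T. Espinosa-Ortega \& T. C. H. Liew, Phys. Rev. Lett., {\bf 114}, 118101 (2015).

\bibitem{Reck1994}
M. Reck, A. Zeilinger, H. J. Bernstein, \& P. Bertani, Phys. Rev. Lett., {\bf 73}, 58 (1994).

\bibitem{Miller2013}
D. A. B. Miller, Photon. Res., {\bf 1}, 1 (2013).

\bibitem{Hughes2018}
T. W. Hughes, M. Minkov, Y. Shi, \& S. Fan, Optica, {\bf 5}, 864 (2018).

\bibitem{Lopez2023}
V. L\'opez-Pastor \& F. Marquardt, Phys. Rev. X, {\bf 13}, 031020 (2023).

\bibitem{DalCin2025}
N. Dal Cin, F. Marquardt, \& C. C. Wanjura, arXiv:2508.11750 (2025).

\bibitem{Sajnok2025}
K. Sajnok \& M. Matuszewski, arXiv:2510.16084 (2025).

\bibitem{Bosch2026}
C. B\"osch, Y. Gediz, C. C. Wanjura, \& H. E. T\"ureci, arXiv:2608.11585 (2026).

\bibitem{McGinnis2026}
J. A. McGinnis, X. Li, \& Y. Mori, arXiv:2606.15443 (2026).

\bibitem{Widrow1960}
B. Widrow \& M. E. Hoff, IRE WESCON Conv. Rec., part 4, 96 (1960).

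\bibitem{Owechko1993}
Y. Owechko, Appl. Opt., {\bf 32}, 1380 (1993).

\bibitem{Black2025}
A. Black, R. Drogin, \& F. Hern\'andez, arXiv:2502.02566 (2025).

\bibitem{NCK}
F. Lust-Piquard, C. R. Acad. Sci. Paris I, {\bf 303}, 289 (1986); A. Buchholz, Math. Ann., {\bf 319}, 1 (2001).

\bibitem{Meckes2013}
E. S. Meckes \& M. W. Meckes, Electron. Commun. Probab., {\bf 18}, no. 78 (2013).

\bibitem{Talagrand}
M. Talagrand, {\it The Generic Chaining}, Springer (2005). For the tail form see C. Liaw, A. Mehrabian, Y. Plan, \& R. Vershynin, arXiv:1603.00897 (2016).

\bibitem{Kirszbraun1934}
M. D. Kirszbraun, Fund. Math., {\bf 22}, 77 (1934).

\bibitem{Miller2023}
D. A. B. Miller, Science, {\bf 379}, 41 (2023).

\end{thebibliography}
\end{document}
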